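\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\DN}{\Delta_p^{\mathrm N}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Sharp Calder\'on--Zygmund estimates]{Sharp Calder\'on--Zygmund estimates for degenerate or singular parabolic normalized $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{parabolic normalized $p$-Laplacian; Calder\'on--Zygmund estimate; intrinsic scaling}
\subjclass[2020]{35K65, 35K67, 35B65, 35D40}

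\begin{abstract}
For viscosity solutions of $u_t-|Du|^\gamma\DN u=f$, we estimate $u_t$ and $D(|Du|^\gamma Du)$ in $L^q_{\loc}$ in terms of $\|u\|_{L^\infty}$ and $\|f\|_{L^q}$, for $n+2<q<q_*$. Here $q_*$ is the exponent beyond which the estimate fails for $p$-harmonic functions, so it cannot be increased. The result covers all $p>1$ and $\gamma\ge0$, and covers $-1<\gamma<0$ under one further condition. For all $p>1$ and $\gamma>-1$, every finite $q>n+2$ is allowed if and only if $(1+\gamma)\alpha_p\ge1$, where $\alpha_p$ is the Liouville exponent for $p$-harmonic gradients. We compute $q_*$ in the plane. In every dimension $q_*\ge c_n/(|p-2|+|\gamma|)$ near $(p,\gamma)=(2,0)$. This raises the $C^{1+\alpha,\frac{1+\alpha}2}$ theorem of Wang, Zhang and Jiang to a second order estimate, on a neighborhood of the optimal order.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with second order estimates for viscosity solutions of
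\begin{equation}\label{eq}
u_t-|Du|^\gamma\DN u=f\quad\text{in }Q_1\subset\R^{n+1},
\end{equation}
where $n\ge2$, $1<p<\infty$, $\gamma>-1$ and
\[
\DN u:=\Delta u+(p-2)|Du|^{-2}\langle D^2u\,Du,Du\rangle .
\]
The source $f$ is continuous and bounded, but only an integral norm of $f$ will enter the estimates. The equation is uniformly parabolic for $\gamma=0$ and has divergence form for $\gamma=p-2$. In general it has neither property.

H\"older continuity of $Du$ is due to Jin--Silvestre \cite{JS17} and Imbert--Jin--Silvestre \cite{IJS19} for $f=0$. Bounded sources were treated by Attouchi, Parviainen and Ruosteenoja \cite{AP18,A20,AR20}. Andrade--Santos \cite{AS22} showed for $\gamma=0$ that the exponent tends to $1$ as $p\to2$, and obtained Sobolev estimates in that regime. Wang--Zhang--Jiang \cite[Theorem 1.1]{WZJ26} then proved that for each $\alpha\in(0,1)$ there is $\varepsilon(n,\alpha)>0$ such that
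\begin{equation}\label{wzj}
|p-2|+|\gamma|\le\varepsilon(n,\alpha)\quad\Longrightarrow\quad u\in C^{1+\alpha,\frac{1+\alpha}2}(Q_{1/2}).
\end{equation}
Their $\varepsilon$ comes from compactness, and their bound depends on $\|f\|_{L^\infty}$.

More is known when $f=0$. Estimates for $D^2u$ at or slightly above the $L^2$ level hold in certain ranges of the parameters \cite{HL20,DPZZ20,FPS23}. The time derivative is bounded for $\gamma>0$ by Lee--Lian--Yun--Zhang \cite{LLYZ25}, and for $\gamma=0$ by Lee--Yun \cite{LY26}. Kim--Kim \cite{KK26} proved the same for the singular parabolic $p$-Laplace equation and for $u_t=|Du|^\gamma F(D^2u)$. For the latter they also found nearly optimal gradient H\"older exponents with a bounded source. For elliptic equations in divergence form, a Calder\'on--Zygmund theory for the derivatives of the flux was recently developed by De Filippis--Kuusi--Mingione \cite{DKM26}.

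For the heat equation, \eqref{wzj} follows from the stronger fact that $f\in L^q$ implies $u_t,D^2u\in L^q_{\loc}$. We ask for which $p$, $\gamma$ and $q$ this fact has a counterpart for \eqref{eq}. Every $p$-harmonic function is a stationary solution, so two elliptic quantities must appear.

Let $\alpha_p=\alpha_p(n)\in(0,\infty)$ be the supremum of those $\alpha$ for which every $p$-harmonic function $h$ in $\R^n$ with $|Dh(x)|\le C(1+|x|^\alpha)$ is affine. Thus $\alpha_2=1$. For $s>-1$ put $V_s(\xi):=|\xi|^s\xi$. Let $q_*(s)=q_*(n,p,s)$ be the supremum of those $q\ge1$ for which an estimate
\begin{equation}\label{qstar}
\|D(V_s(Dh))\|_{L^q(B_{1/2})}\le C\|Dh\|_{L^\infty(B_1)}^{1+s}
\end{equation}
holds for all $p$-harmonic $h$ in $B_1$. If there is no such $q$, set $q_*(s)=1$.

We can now state the main result.

\begin{theorem}\label{main}
Let $1<p<\infty$ and $-1<\gamma\le s$. If $\gamma<0$, assume that
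\begin{equation}\label{cond}
(1+s)\,\alpha_p>\frac{2|\gamma|}{1+|\gamma|}.
\end{equation}
Let $1<q<q_*(s)$, $m\ge q$ and $m>n+2$. If $u$ is a bounded viscosity solution of \eqref{eq} with $f\in C^0(Q_1)\cap L^\infty(Q_1)$, then
\begin{equation}\label{est}
\|D(|Du|^sDu)\|_{L^q(Q_{1/2})}\le C .
\end{equation}
If $s=\gamma$, then $u$ also has a weak time derivative, and
\begin{equation}\label{est2}
\|u_t\|_{L^q(Q_{1/2})}+\|D(|Du|^\gamma Du)\|_{L^q(Q_{1/2})}\le C .
\end{equation}
The constant depends only on $n,p,\gamma,s,q,m$ and on upper bounds for $\|u\|_{L^\infty(Q_1)}$ and $\|f\|_{L^m(Q_1)}$. In particular one may take $m=q$ when $q>n+2$.
\end{theorem}

The second theorem locates the threshold.

\begin{theorem}\label{threshold}
Let $1<p<\infty$ and $s>-1$. Put $A:=(1+s)\alpha_p$ and $\beta_0:=\frac{(p-1)(n-2)}{2(n-1)}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $q_*(s)=\infty$ if and only if $A\ge1$.
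\item If $A<1$, then $q_*(s)\le\frac n{1-A}$. If also $1+s>\beta_0$, then $q_*(s)\ge\frac{2(1-\alpha_p\beta_0)}{1-A}$.
\item If $n=2$, then
\[
q_*(s)=\frac2{(1-A)_+},\qquad \alpha_p=\frac{p+\sqrt{p^2+12p-12}}{6(p-1)} .
\]
\end{enumerate}
\end{theorem}

The right side of \eqref{cond} is less than $1$. This leads to a criterion valid in the whole range of parameters, and to a quantitative second order version of \eqref{wzj}.

\begin{corollary}\label{cor}
Let $1<p<\infty$ and $\gamma>-1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Estimate \eqref{est2} holds with $m=q$ for every $q\in(n+2,\infty)$ if and only if $(1+\gamma)\alpha_p\ge1$.
\item There is $c_n\in(0,1)$ such that \eqref{est2} holds with $m=q>n+2$ whenever $|p-2|+|\gamma|\le c_n/q$.
\item Implication \eqref{wzj} holds with $\varepsilon=c_n(1-\alpha)/(n+3)$. The bound depends on $f$ only through $\|f\|_{L^q(Q_1)}$, where $q=(n+3)/(1-\alpha)$.
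\end{enumerate}
\end{corollary}

Lee--Oh \cite[Corollary 1.4]{LO26} have shown that $\alpha_p>1/(p-1)$ for $p>2$. By their result, which our proofs do not use, (i) applies whenever $\gamma\ge p-2\ge0$. For $\gamma\le0$, the choice $s=0$ in Theorem \ref{main} gives estimates for $D^2u$ itself.

\begin{remark}[Sharpness]\label{sharp}
(a) By \eqref{qstar}, estimate \eqref{est} is false for $q>q_*(s)$, even with $f=0$. In the plane it also fails at $q=q_*(s)<\infty$, for the homogeneous $p$-harmonic function of degree $1+\alpha_p$.

(b) The restriction $s\ge\gamma$ is necessary. Let $\theta=\frac{1+s}{1+\gamma}<1$, $a>\frac1{1-\theta}$ and $\phi(x_1)=|x_1|^a\sin^2(|x_1|^{-a\theta})$, so that $\phi\in C^1$. The function $u(x_1)$ with $u'=\phi^{1/(1+\gamma)}$ solves \eqref{eq} with $f=-\frac{p-1}{1+\gamma}\phi'$. However, $|u'|^su'=\phi^\theta$ has unbounded variation.

(c) The order $1-\alpha$ in Corollary \ref{cor}(iii) is optimal. Indeed, the solution $ct+|x|^{(2+\gamma)/(1+\gamma)}$ forces $\varepsilon\le(1-\alpha)/\alpha$.
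\end{remark}

\begin{remark}[What remains open]
We do not know whether \eqref{cond} can always be dropped. It is used only in Corollary \ref{vt}, which concerns $f=0$. It is not needed for $p=2$ or $\gamma=p-2$, since the conclusion of that corollary then follows from the bound on $u_t$ in \cite[Theorems 1.1 and 1.2]{KK26}. For all $p$ and $\gamma$, Theorem \ref{transfer} shows that the source does not shrink the range of $q$, except possibly at the endpoint. We do not determine the finite values of $q_*$ for $n\ge3$, and we do not treat $m\le n+2$.
\end{remark}

\subsection{Ideas of proof of Theorem \ref{main}}
We transfer integrability from the homogeneous equation by level sets, following Caffarelli \cite{C89} and Caffarelli--Peral \cite{CP98}. The cylinders depend on the level, as in Acerbi--Mingione \cite{AM07}. Three points require new arguments.

\begin{enumerate}[label=\roman*)]
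\item We need compactness when $f$ is small only in $L^m$. It comes from an estimate of Krylov--Tso type \cite{T85} for a sup-convolution adapted to the degeneracy, followed by a blow-up.

\item There is no energy estimate and no $W^{2,\epsilon}$ estimate to start from. We therefore stop at the \emph{smallest} intrinsic cylinder on which the gradient is under control. A fixed portion of this cylinder carries a gradient and a Hessian of known sizes, so cylinders of different shapes can be summed. In the compactness limit, the critical points that respect the stopping rule form a null set.

\item To pass from $p$-harmonic functions to the homogeneous parabolic equation, we apply the transfer theorem on time slices. This requires a weighted bound for the time derivative. The splitting into small and large gradients comes from \cite{LY26}. The doubling of space and time variables, with a quadratic gain in the matrix inequality, is the method of \cite{KK26}, a viscosity form of the Bernstein argument in \cite{LLYZ25}. We adapt it to $\DN$ and combine it with a bootstrap of Liouville theorems to reach $\gamma<0$.
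\end{enumerate}

\subsection{Structure of the paper}
Section \ref{s2} contains the basic tools and Section \ref{s3} the compactness results. The transfer theorem is proved in Section \ref{s4} and the time estimates in Section \ref{s5}. Theorem \ref{threshold} is proved in Section \ref{s6}. Theorem \ref{main} and Corollary \ref{cor} follow in Section \ref{s7}.

\subsection{Notation}
\begin{itemize}
\item Points are written $z=(x,t)$. Domains are relatively open in $\mathbb H:=\R^n\times(-\infty,0]$.
\item $Q_r(z):=B_r(x)\times(t-r^2,t]$ and $Q_r:=Q_r(0)$.
\item For $\mu>0$ we use the metric and the balls
\begin{gather*}
d_\mu(z,z'):=\max\{|x-x'|,\ \mu^{\gamma/2}|t-t'|^{1/2}\},\\
K^\mu_r(z):=\{z'\in\mathbb H: d_\mu(z,z')<r\},\qquad K_r(z):=K_r^1(z).
\end{gather*}
\item $\gamma_\pm:=\max\{\pm\gamma,0\}$ and $a(\xi):=|\xi|^\gamma(I+(p-2)|\xi|^{-2}\xi\otimes\xi)$.
\item $g$ is the length of the spatial gradient of the solution under discussion. The set $\{g=0\}$ is called critical.
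\item A \emph{homogeneous solution} is a solution with $f=0$.
\end{itemize}

\section{Preliminaries}\label{s2}

\subsection{Viscosity solutions}
We use the definition of Ohnuma--Sato \cite{OS97}, as do \cite{IJS19,WZJ26}. Let $\mathcal F$ consist of the radial functions $F(x)=F(|x|)$ with $F\in C^2[0,\infty)$, $F(0)=F'(0)=F''(0)=0$, $F''>0$ on $(0,\infty)$, and $|DF|^\gamma\DN F\to0$ as $x\to0$. With $h=(F')^{1+\gamma}$ and $r=|x|$ we have
\begin{equation}\label{radial}
|DF|^\gamma\DN F=\frac{p-1}{1+\gamma}h'(r)+(n-1)\frac{h(r)}r .
\end{equation}
Hence $F(x)=o(|x|^{\frac{2+\gamma}{1+\gamma}})$ for $F\in\mathcal F$. A $C^2$ function $\varphi$ with $D\varphi(z_0)=0$ is \emph{admissible} at $z_0$ if, for some $F\in\mathcal F$,
\[
|\varphi(z)-\varphi(z_0)-\varphi_t(z_0)(t-t_0)|\le F(x-x_0)+o(|t-t_0|)\quad\text{near }z_0.
\]

\begin{definition}
A continuous function $u$ is a subsolution if every $\varphi\in C^2$ touching $u$ from above at $z_0$ satisfies the following at $z_0$:
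\begin{itemize}
\item $\varphi_t-\tr(a(D\varphi)D^2\varphi)\le f$, if $D\varphi\ne0$;
\item $\varphi_t\le f$, if $D\varphi=0$ and $\varphi$ is admissible.
\end{itemize}
It is a solution if, in addition, $-u$ is a subsolution with source $-f$.
\end{definition}

For $\gamma\ge0$ this agrees with the definition by semicontinuous envelopes; see \cite[Chapter 2]{G06}. We shall use the following known facts.

\begin{enumerate}[label=(F\arabic*)]
\item There is $\alpha_0=\alpha_0(n,p,\gamma)>0$ such that $\|Du\|_{C^{\alpha_0,\alpha_0/2}(Q_{1/2})}$ is bounded in terms of $n,p,\gamma$, $\|u\|_{L^\infty(Q_1)}$ and $\|f\|_{L^\infty(Q_1)}$ \cite{IJS19,AP18,A20,AR20}. When $f\neq0$ we use this only qualitatively.
\item In $\{g>0\}$, $u$ is therefore a viscosity solution of a linear equation with H\"older coefficients $a(Du)$. By \cite{W92,CKS00} it lies there in $W^{2,1}_{m,\loc}$ for every $m<\infty$ and solves the equation a.e. If $f=0$, it is smooth there.
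\item The homogeneous solutions that do not depend on time are exactly the $p$-harmonic functions \cite{JLM01}.
\end{enumerate}

\subsection{Scaling properties}
\emph{Rescaling by $(r,\mu)$} means passing to
\[
\tilde u(x,t):=\frac{u(rx,r^2\mu^{-\gamma}t)}{r\mu},\qquad
\tilde f(x,t):=\frac r{\mu^{1+\gamma}}f(rx,r^2\mu^{-\gamma}t).
\]
This preserves the equation, divides the gradient by $\mu$, and turns $K^\mu_{Rr}(z)$ into $K_R(\tilde z)$. On corresponding sets,
\begin{equation}\label{scalef}
\|\tilde f\|_{L^m}=r^{1-\frac{n+2}m}\mu^{-(1+\gamma-\frac\gamma m)}\|f\|_{L^m}.
\end{equation}

If $z'\in K_r(z)$, then $Q_{R-r}(z')\subset K_R(z)$. So interior estimates pass from $Q_1$ to the balls $K_R(z)$ by covering. Given a sequence of balls $K_8(z_j)$, we may translate them so that $x_j=0$ and $-64\le t_j\le0$. Along a subsequence $z_j\to z_\infty$, and limits will be taken in $K_7(z_\infty)$.

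\subsection{Oscillation in time}
For $L>0$ put
\[
F_L(x):=\int_0^{|x|}(Lr)^{\frac1{1+\gamma}}\,dr,\qquad c_0:=\frac{p-1}{1+\gamma}+n-1 .
\]
For $x\ne0$, the matrix $|DF_L|^\gamma D^2F_L$ has the eigenvalues $L$ and $L/(1+\gamma)$, and $|DF_L|^\gamma\DN F_L=c_0L$.

\begin{lemma}\label{abp}
Let $B'\subset B$ be balls, let $u$ be a solution near $\overline B\times[t_1,t_2]$, and set
\[
U(y,t):=\max_{x\in\overline B}\,\{u(x,t)-F_L(x-y)\}.
\]
Assume that all maximizers lie in $B$ when $(y,t)\in E:=B'\times(t_1,t_2)$. Let $E_0\subset E$ be the set where $y$ is the only maximizer.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The function $U(y,t)-(c_0L+\sup f)t$ is nonincreasing in $t$. The pointwise derivative satisfies $U_t\le c_0L+f$ a.e.\ in $E_0$.
\item If $\Phi\ge0$ is continuous and vanishes on $(-\infty,0]$, then
\[
\int_{E\setminus E_0}\Phi(U_t)\le C\int_{\{g>0,\ u_t\le c_0L+f\}}\Phi(u_t)\Big(1+\frac{|f|}L\Big)^n .
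\]
\item $\displaystyle\int_{B'}\big(U(y,t_2)-U(y,t_1)\big)\,dy\le(c_0+1)L|E|+CL^{-n}\int|f|^{n+1}$.
\end{enumerate}
The integrals on the right are taken within $B\times(t_1,t_2)$, and $C=C(n,p,\gamma)$.
\end{lemma}

\begin{proof}
(a) Let $F^\epsilon\in\mathcal F$ correspond to $h(r)=Lre^{-\epsilon/r}$. Then $F^\epsilon\to F_L$ locally uniformly, and $|DF^\epsilon|^\gamma\DN F^\epsilon\le c_0L$ by \eqref{radial}. Let $\psi\in C^2$ touch $U(y,\cdot)$ strictly from above at $t$. Then $u-F^\epsilon(\cdot-y)-\psi$ has local maxima which converge, along a subsequence, to $(x,t)$ with $x$ a maximizer. Hence $\psi'(t)\le c_0L+\bar f(y,t)$, where $\bar f(y,t)$ is the largest value of $f(\cdot,t)$ on the set of maximizers. Since $\bar f$ is upper semicontinuous, (a) follows.

(b) For a.e.\ $t$, the map $T(x):=x-V_\gamma(Du(x,t))/L$ belongs to $W^{1,n+1}_{\loc}$ off the critical set. So it maps null sets to null sets and obeys the area formula. If $x\ne y$ is a maximizer, then $Du(x,t)=DF_L(x-y)\ne0$ and $y=T(x)$. Thus a.e.\ $(y,t)\in E\setminus E_0$ has a maximizer $x\neq y$ at which $u$ and $Du(\cdot,t)$ are differentiable and the equation holds. At such points $U_t(y,t)=u_t(x,t)$, and the matrix $W:=D^2F_L(x-y)-D^2u(x,t)$ satisfies
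\[
W\ge0,\qquad \tr(a(Du)W)=c_0L+f-u_t,\qquad DT=(D^2F_L)^{-1}W .
\]
Therefore $u_t\le c_0L+f$. If $u_t>0$, then also $\|DT\|\le C(1+|f|/L)$. The area formula gives (b).

(c) By (a), the left side is at most $\int_EU_t$. Apply (a) and (b) with $\Phi(\tau)=(\tau-(c_0+1)L)_+$, and use $(f-L)_+(1+|f|/L)^n\le2^nL^{-n}|f|^{n+1}$.
\end{proof}

Suppose that $g\le N$, and take $B=B_{2\rho}(x)$ and $B'=B_\rho(x)$. A maximizer $x'$ satisfies $F_L(x'-y)\le N|x'-y|$. Hence $|x'-y|\le C_N/L$ and $0\le U-u\le NC_N/L$. Applying (c) to $\pm u$, we obtain for $L>C_N/\rho$
\begin{equation}\label{time}
|u(x,t_2)-u(x,t_1)|\le C\Big(\rho+L(t_2-t_1)+(L\rho)^{-n}\int|f|^{n+1}\Big),
\end{equation}
where $C$ also depends on $N$.

\begin{lemma}\label{linear}
Let $m>n+2$. There is $\eta_m=\eta_m(n,p,\gamma)\in(0,\frac1{16}]$ with the following property. If $\frac14\le g\le2$ and $\osc Du\le4\eta_m$ in $K_2(z)$, then
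\[
\|u-u(z)\|_{W^{2,1}_m(K_1(z))}\le C\big(1+\|f\|_{L^m(K_2(z))}\big).
\]
The same bound holds for a H\"older norm of $Du$ in $K_1(z)$. If $f=0$, then each derivative of $u$ is bounded in $K_1(z)$ by a constant independent of $u$.
\end{lemma}

\begin{proof}
Using \eqref{time} with $L=C+\|f\|_{L^{n+1}}$ gives $\osc_{K_{3/2}(z)}u\le C(1+\|f\|_{L^m})$. The coefficients $a(Du)$ are within $C\eta_m$ of a constant uniformly elliptic matrix. So the linear interior $W^{2,1}_m$ estimate applies for small $\eta_m$. The remaining assertions follow from the Sobolev embedding and the Schauder estimates.
\end{proof}

\section{Uniform compactness}\label{s3}

Throughout this section $m>n+2$ and $0<\eta\le\eta_m$. We begin with stability.

\begin{lemma}\label{stab}
Let $u_j$ be solutions in a cylinder, with sources $f_j\to0$ in $L^m_{\loc}$. Assume that the $Du_j$ are locally uniformly bounded and equicontinuous. After subtracting constants and passing to a subsequence, $u_j\to v$ and $Du_j\to Dv$ locally uniformly, where $v$ is a homogeneous solution. Moreover $D^2u_j\rightharpoonup D^2v$ in $L^m_{\loc}(\{Dv\ne0\})$.
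\end{lemma}

\begin{proof}
The convergence follows from \eqref{time}, the Arzel\`a--Ascoli theorem and Lemma \ref{linear}. In $\{Dv\ne0\}$ the limit is a strong solution, and hence a classical one.

Let an admissible $\varphi$ with $D\varphi(z_0)=0$ touch $v$ from above at $z_0$. Fix $L>0$. Take a small ball $B$ centered at $x_0$ such that $F(x-x_0)<F_L(x-x_0)$ on $\overline B\setminus\{x_0\}$, and form the function $U$ of Lemma \ref{abp} from $v$. Then $x_0$ is the only maximizer at $z_0$, and
\[
U(x_0,t_0)-U(x_0,t_1)\ge\varphi_t(z_0)(t_0-t_1)-o(t_0-t_1)\quad\text{as }t_1\uparrow t_0.
\]
For a small ball $B'\ni x_0$, $t_1$ close to $t_0$ and $j$ large, Lemma \ref{abp}(c) applies to $u_j$. Let $j\to\infty$ and then shrink $B'$ to $x_0$. We find that the left side above is at most $(c_0+1)L(t_0-t_1)$. Since $L$ is arbitrary, $\varphi_t(z_0)\le0$. The same argument applies to $-v$.
\end{proof}

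If $g(z)>0$, we define the \emph{regularity scale}
\[
\varrho(z):=\inf\big\{d_{g(z)}(z,z'):\ |Du(z')-Du(z)|\ge\eta\,g(z)\big\},
\]
and for $\beta>0$ we put $\Lambda_\beta(z):=g(z)^\beta/\varrho(z)$. On the critical set $\Lambda_\beta:=0$. If $g\le1$ in $Q_1$, then (F1) gives
\begin{equation}\label{apriori}
\varrho\ge c_u\,g^{k_0}\quad\text{in }Q_{3/4},\qquad k_0:=\frac1{\alpha_0}+\frac{\gamma_+}2,
\end{equation}
where $c_u>0$ depends on $u$.

For $0<\alpha<1/(1+\gamma)$ put
\[
e(\alpha):=\frac\alpha{2-\alpha\gamma}.
\]
We call such an $\alpha$ \emph{rigid} if every homogeneous solution in $\mathbb H$ satisfying
\begin{equation}\label{growth}
|Dv(x,t)|\le C(1+|x|^\alpha+|t|^{e(\alpha)})
\end{equation}
has constant gradient. Any positive exponent below a rigid one is rigid.

Since $-\gamma e(\alpha)<1$, we can choose $C'$ so that, for all $R\geq1$, rescaling such a $v$ by $(R,C'R^\alpha)$ gives $g\le1$ in $Q_1$. Then \eqref{time} and (F1) yield
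\[
|Dv(x,t)-Dv(0)|\le CR^\alpha\big(R^{-1}|x|+R^{-1+\alpha\gamma/2}|t|^{1/2}\big)^{\alpha_0}
\]
for large $R$. Hence all sufficiently small $\alpha$ are rigid.

\begin{proposition}\label{scale}
Let $\alpha$ be rigid, and let $u$ be a solution with $g\le1$ in $Q_1$. Assume that $f=0$, or that $\|f\|_{L^m(Q_1)}\le F_0$ and $\alpha(1+\gamma-\frac\gamma m)\le1-\frac{n+2}m$. Then
\[
\varrho\ge c\,g^{1/\alpha}\quad\text{in }Q_{1/2}\cap\{g>0\},
\]
where $c=c(n,p,\gamma,\alpha,m,\eta,F_0)>0$.
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda_{1/\alpha}$, $\delta(z)=\frac34-d_1(z,0)$ and $w(\mu)=\min\{1,\mu/\epsilon\}^{k_0}$. By \eqref{apriori},
\[
N:=\sup_{Q_{3/4}}\delta\,w(g)\,\Lambda<\infty .
\]
It suffices to bound $N$ independently of $u$ and $\epsilon$. Suppose that $N_j\to\infty$ for some $u_j$ and $\epsilon_j$. Choose $z_j$ at which the product is at least $N_j/2$, and put $\mu_j=g(z_j)$ and $r_j=\varrho(z_j)$. Then
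\[
r_j\le2\delta(z_j)\mu_j^{1/\alpha}/N_j .
\]
Since $1/\alpha>\gamma_+/2$, we have $\delta\ge\delta(z_j)/2$ on $K^{\mu_j}_{N_jr_j/4}(z_j)$.

Rescale by $(r_j,\mu_j)$ and keep the notation. By \eqref{scalef}, $\|f_j\|_{L^m}\to0$. Moreover $g(z_j)=\varrho(z_j)=1$, and
\begin{equation}\label{blow}
\Lambda\le4\max\{1,g^{-k_0}\}\quad\text{in }K_{N_j/4}(z_j).
\end{equation}
Choose $z_j'\in K_2(z_j)$ with $|Du_j(z_j')-Du_j(z_j)|\ge\eta$. Move the later of $z_j,z_j'$ to the origin and restrict to $t\le0$.

If $z\in K_{N_j/4}(z_j)$ and $g(z)\ge2$, then $z_j$ competes in the definition of $\varrho(z)$. So $d_{g(z)}(z,z_j)\ge g(z)^{1/\alpha}/4$. This gives \eqref{growth} for $u_j$, uniformly in $j$.

Fix $\mu_0>0$. By \eqref{blow} and Lemma \ref{linear}, the $Du_j$ satisfy a locally uniform H\"older bound on a ball of fixed size around each point where $g\ge\mu_0$. At two points where $g<\mu_0$, the gradients differ by at most $2\mu_0$. Hence the $Du_j$ are locally equicontinuous.

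Lemma \ref{stab} now gives a homogeneous solution in $\mathbb H$ satisfying \eqref{growth}. Its gradient is not constant, because of the pairs $z_j,z_j'$. This contradicts rigidity.
\end{proof}

\begin{corollary}\label{compact}
Let $u$ be a solution in $Q_1$ with $\|f\|_{L^m(Q_1)}\le F_0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $g\le1$, then $Du$ has a modulus of continuity in $Q_{1/2}$ depending only on $n,p,\gamma,m,F_0$.
\item If $|u|\le U_0$, then $g\le C(n,p,\gamma,m,F_0,U_0)$ in $Q_{3/4}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Proposition \ref{scale} with a small $\alpha$ and repeat the equicontinuity argument in its proof.

For (b), let $\delta(z)=\frac78-d_1(z,0)$, and let $N=\max_{Q_{7/8}}\delta^2g$ be attained at $z_0$. We may assume that $N$ is large. Put $\mu=4g(z_0)\ge N$ and $r=\frac12\delta(z_0)\mu^{-1/2}$. Then $K_r^\mu(z_0)\subset K_{\delta(z_0)/2}(z_0)$, so $g\le\mu$ there. By \eqref{scalef}, part (a) applies after rescaling by $(r,\mu)$. The rescaled gradient has length $\frac14$ at the center. Hence $2U_0\ge c\,r\mu=c\sqrt N$.
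\end{proof}

\section{Transfer of integrability}\label{s4}

In this section $s>-1$ and $\beta:=1+s\ge\gamma$. We do not assume $s\ge\gamma$. Fix $n+2<m_0<m$ and $\eta=\min\{\eta_{m_0},\eta_m\}$. Write $\Lambda=\Lambda_\beta$, and let
\[
G=G_\beta:=g^{\beta-1}|D^2u|\ \text{ in }\{g>0\},\qquad G:=0\ \text{ in }\{g=0\}.
\]
Put $\vartheta:=64^{-1/\beta}$ and $\mathcal D:=\{1,\vartheta,\vartheta^2,\dots\}$. For $\nu\in\mathcal D$ define
\[
R_\nu(z):=\inf\{d_\nu(z,z'):\ g(z')\ge\nu\}.
\]

\subsection{The critical set}
We use two results of \cite{JMZ35} about the family of all cylinders (ball times interval, of any shape). The density theorem holds for this family, and its maximal operator is bounded on $L^r$ for $r>1$.

\begin{lemma}\label{null}
Assume that $f=0$ or that $\beta=1+\gamma$. Then, for a.e.\ critical point $z$,
\[
\limsup_{\mathcal D\ni\nu\to0}\nu^{-\beta}R_\nu(z)=\infty .
\]
\end{lemma}

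\begin{proof}
Let $z$ be critical, with $R_\nu=R_\nu(z)\le C\nu^\beta$ for small $\nu$. By continuity $R_\nu>0$. For infinitely many $\nu$ we have $R_{\vartheta\nu}<\vartheta^{3\beta/4}R_\nu$, since otherwise $R_\nu\ge c\nu^{3\beta/4}$.

Note that $d_\nu\le\vartheta^{-\beta/2}d_{\vartheta\nu}$ and $\vartheta^{\beta/4}<\frac12$. So for these $\nu$ the ball $K^\nu_{R_\nu/2}(z)$ contains a point with $g\ge\vartheta\nu$, while $g<\nu$ in $K^\nu_{R_\nu}(z)$. After rescaling by $(R_\nu,\nu)$ the source is bounded independently of $\nu$. By Corollary \ref{compact}(a), $g>0$ on a fixed proportion of $K^\nu_{R_\nu}(z)$. These cylinders shrink to $z$. Hence $z$ is not a density point of the critical set.
\end{proof}

\begin{lemma}\label{lower}
There are $c_1,\delta_1\in(0,1)$ with the following property. If $g\le1$ in $K_8(z)$, $\|f\|_{L^{m_0}(K_8(z))}\le\delta_1$ and $\osc_{K_1(z)}Du\ge\eta\vartheta/2$, then
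\[
\big|K_2(z)\cap\{g>c_1,\ c_1<G\le1/c_1\}\big|\ge c_1 .
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_j$ with $c_1=\delta_1=1/j$. Corollary \ref{compact}(a) and Lemma \ref{stab} give a limit $v$ whose gradient is not constant in $K:=K_{3/2}(z_\infty)$. On compact subsets of $K\cap\{Dv\ne0\}$, the Hessians $D^2u_j$ are bounded in $L^{m_0}$. The failure of the conclusion then shows that they tend to zero in measure there. Thus $D^2v=0$, and so $v_t=0$, in $K\cap\{Dv\ne0\}$. The continuous map $Dv$ is therefore locally constant wherever it is nonzero. Since $K$ is connected, $Dv$ is constant, a contradiction.
\end{proof}

\subsection{The first stopping scale}\label{stop}
Let $g\le1$, fix a level $\lambda\ge1$, and put
\[
P_R^\mu(z):=K^\mu_{R\mu^\beta/\lambda}(z).
\]
Since $\beta-\gamma/2\ge\beta/2$, these sets increase with $\mu$, and $P_8^{\vartheta\mu}(z)\subset P_1^\mu(z)$. Rescaling by $(\mu^\beta/\lambda,\mu)$ turns $P_R^\mu(z)$ into $K_R(\tilde z)$. It replaces $\Lambda$, $G$, $f$ by $\Lambda/\lambda$, $G/\lambda$, $\mu^{s-\gamma}f/\lambda$.

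Let $E\subset\{\Lambda>\lambda\}$ be bounded and measurable, with $K_{8/\lambda}(z)$ inside the domain for all $z\in E$. For $z\in E$ define
\[
\mu(z):=\min\{\mu\in\mathcal D:\ g\le\mu\text{ in }P_8^\mu(z)\}.
\]
The minimum exists because $\mu=1$ qualifies and $g(z)>0$. Let $E_\mu:=\{z\in E:\mu(z)=\mu\}$. Choose a maximal subset $Z_\mu\subset E_\mu$ whose points have mutual $d_\mu$-distance at least $\mu^\beta/\lambda$. The sets $P_1^\mu(z)$, $z\in Z_\mu$, cover $E_\mu$, and the sets $P_2^\mu(z)$ have bounded overlap.

For $z\in Z_\mu$ we have
\[
\osc_{P_1^\mu(z)}Du\ge\eta\vartheta\mu/2 .
\]
Indeed, by minimality $g>\vartheta\mu$ somewhere in $P_1^\mu(z)$, which settles the case $g(z)\le\vartheta\mu/2$. In the other case, $\Lambda(z)>\lambda$ provides $z'\in P_1^{g(z)}(z)\subset P_1^\mu(z)$ with $|Du(z')-Du(z)|\ge\eta g(z)$.

If the rescaled source has $L^{m_0}(K_8(\tilde z))$ norm at most $\delta_1$, Lemma \ref{lower} therefore gives
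\begin{equation}\label{pack}
|P_1^\mu(z)|\le C|\Sigma_{\mu,z}|,
\end{equation}
where
\[
\Sigma_{\mu,z}:=P_2^\mu(z)\cap\{c_1\mu<g\le\mu,\ c_1\lambda<G\le\lambda/c_1\}.
\]
Because of the condition on $g$, the sets $\Sigma_{\mu,z}$ have bounded overlap as \emph{both} $\mu\in\mathcal D$ and $z\in Z_\mu$ vary. In particular, if $f=0$ then
\begin{equation}\label{hompack}
|E|\le C\,\Big|\{c_1\lambda<G\le\lambda/c_1\}\cap\bigcup_{z\in E}K_{2/\lambda}(z)\Big| .
\end{equation}

\subsection{Application at the stopping scale}
Let $\mathcal S$ be either the class of all solutions or the class of solutions independent of time. Both classes are preserved by rescaling and by the limits of Lemma \ref{stab}. We make the following hypothesis for some $q_1>1$.
\begin{enumerate}[label=(H)]
\item Every homogeneous solution in $\mathcal S$ with $g\le1$ in $Q_1$ satisfies $\|G\|_{L^{q_1}(Q_{1/2})}\le C_0$.
\end{enumerate}

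\begin{lemma}\label{upper}
Assume \textup{(H)}. There is $C_2$ such that for each $M\ge16$ there is $\delta\in(0,\delta_1]$ with the following property. If $u\in\mathcal S$, $g\le1$ in $K_8(z)$ and $\|f\|_{L^{m_0}(K_8(z))}\le\delta$, then the set
\[
S:=K_1(z)\cap\{\Lambda>M\}\cap\{R_\nu\le8\nu^\beta\text{ for all }\nu\in\mathcal D\setminus\{1\}\}
\]
satisfies $|S|\le C_2M^{-q_1}$.
\end{lemma}

\begin{proof}
Use \eqref{hompack} with $\lambda=M/2$, hypothesis (H) and Chebyshev's inequality. They give $C_2$, independent of $M$, such that
\begin{equation}\label{weak}
|K_2(z)\cap\{\Lambda\ge M\}|<C_2M^{-q_1}
\end{equation}
for every homogeneous solution in $\mathcal S$ with $g\le1$ in $K_7(z)$.

Fix $M$, and suppose that there are $u_j$ with $\|f_j\|_{L^{m_0}}\to0$ and $|S_j|>C_2M^{-q_1}$. Pass to a homogeneous limit $v\in\mathcal S$ in $K_7(z_\infty)$. The set $S_\infty=\limsup S_j\subset K_2(z_\infty)$ has measure at least $C_2M^{-q_1}$.

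The conditions defining $S_j$ at a point $z'$ involve only the values of $Du_j$ in $K_2(z')$, and $Du_j\to Dv$ uniformly there. So at each point of $S_\infty$, the limit $v$ satisfies $R_\nu\le8\nu^\beta$ for all $\nu\in\mathcal D\setminus\{1\}$, and either $Dv=0$ or $\Lambda\ge M$. By Lemma \ref{null}, the first alternative occurs only on a null set. This contradicts \eqref{weak}.
\end{proof}

\begin{theorem}\label{transfer}
Assume \textup{(H)}, and let $1\le q<q_1$ and $q\le m$. Let $u\in\mathcal S$ satisfy $g\le1$ in $Q_1$. Suppose that $H\in L^m(Q_1)$ satisfies
\begin{equation}\label{major}
\mu^{s-\gamma}|f(z)|\le H(z)\quad\text{whenever }0<\mu\le1\text{ and }g(z)\le\mu .
\end{equation}
Then $\|G\|_{L^q(Q_{1/2})}\le C$, where $C$ depends only on $n$, the exponents, $C_0$ and a bound for $\|H\|_{L^m}$.
\end{theorem}

If $s\ge\gamma$, one can take $H=|f|$.

\begin{proof}
Put $w(\mu)=\min\{1,\mu/\epsilon\}^{qk_0}$ and $|E|_w=\int_Ew(g)$. By \eqref{apriori},
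\[
I(R):=\int_{Q_R}\Lambda^qw(g)<\infty\quad\text{for }R\le\tfrac34 .
\]
No constant below depends on $\epsilon$. Let $\frac12\le R<R'\le\frac34$ and $\lambda_0=8/(R'-R)$.

\medskip\noindent\textit{Step 1: level sets of $\Lambda$.}
Extend $H$ by zero. Let $H^*(z)$ be the supremum of $(|P|^{-1}\int_PH^{m_0})^{1/m_0}$ over all cylinders $P\ni z$. Then $\|H^*\|_{L^m}\le C\|H\|_{L^m}$.

For $\lambda\ge\lambda_0$ and $M\ge16$, apply Section \ref{stop} to $E=Q_R\cap\{\Lambda>M\lambda\}$. Let $z\in Z_\mu$ and rescale by $(\mu^\beta/\lambda,\mu)$. By \eqref{major}, the new source is bounded by $H/\lambda$ on $K_8(\tilde z)$. Let $\delta=\delta(M)$ be as in Lemma \ref{upper}.

If the $L^{m_0}$ norm of the new source exceeds $\delta$, then $P_1^\mu(z)\subset\{H^*>c\delta\lambda\}$.

Otherwise Lemma \ref{upper} applies. For $z'\in E_\mu$ and $\nu\in\mathcal D\setminus\{1\}$, minimality shows that $g>\nu\mu$ somewhere in $P_8^{\nu\mu}(z')$. So the rescaling maps $E_\mu\cap P_1^\mu(z)$ into $S$. Using \eqref{pack} and $w(\mu)\le Cw(c_1\mu)$, we get
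\[
|E_\mu\cap P_1^\mu(z)|_w\le CM^{-q_1}w(\mu)|P_1^\mu(z)|\le CM^{-q_1}|\Sigma_{\mu,z}|_w .
\]
Summation over $z$ and $\mu$ yields
\[
|Q_R\cap\{\Lambda>M\lambda\}|_w\le CM^{-q_1}|Q_{R'}\cap\{G>c_1\lambda\}|_w+|Q_1\cap\{H^*>c\delta\lambda\}| .
\]
Multiply by $\lambda^{q-1}$ and integrate over $\lambda\ge\lambda_0$. With $C$ independent of $M$, this gives
\begin{equation}\label{step1}
I(R)\le CM^{q-q_1}\int_{Q_{R'}}G^qw(g)+C_M\lambda_0^q .
\end{equation}

\medskip\noindent\textit{Step 2: the noncritical regime.}
We claim that
\begin{equation}\label{step2}
\int_{Q_R}G^qw(g)\le CI(R')+C\lambda_0^q .
\end{equation}
Fix $\mu\in\{1,\frac12,\frac14,\dots\}$. On $A_\mu:=Q_R\cap\{\mu/2<g\le\mu\}$ define
\[
r(z):=\sup\Big\{r\le\mu^\beta/\lambda_0:\ \osc_{K_r^\mu(z)}Du\le4\eta\mu\Big\}.
\]
This function has a positive lower bound and is $1$-Lipschitz for $d_\mu$. Take a maximal disjoint family of balls $K^\mu_{r_i/20}(z_i)$ with $z_i\in A_\mu$ and $r_i=r(z_i)$. By the Lipschitz property, the balls $J_i=K^\mu_{r_i/4}(z_i)$ cover $A_\mu$, and the balls $J_i'=K^\mu_{r_i/2}(z_i)\subset Q_{R'}$ have bounded overlap. On $J_i'$ we have $\mu/4\le g\le2\mu$, so the overlap stays bounded as $\mu$ varies.

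Lemma \ref{linear}, \eqref{major} and $q\le m$ give
\[
\int_{J_i}G^q\le C\int_{J_i'}\big((\mu^\beta/r_i)^q+1+H^m\big).
\]
If $r_i<\mu^\beta/\lambda_0$, there are two points of $K^\mu_{2r_i}(z_i)$ at which the gradients differ by more than $4\eta\mu$. For any $z\in J_i'$, one of these gradients differs from $Du(z)$ by at least $2\eta\mu\ge\eta g(z)$. Hence $\varrho(z)\le Cr_i$. In all cases, then, $\mu^\beta/r_i\le\lambda_0+C\Lambda$ on $J_i'$. Since $w(g)$ is comparable to $w(\mu)$ on $J_i'$, summation gives \eqref{step2}.

\medskip\noindent\textit{Step 3: conclusion.}
Combine \eqref{step1} and \eqref{step2} through an intermediate radius, and fix $M$ large. Then
\[
I(R)\le\tfrac12I(R')+C(R'-R)^{-q}\quad\text{for }\tfrac12\le R<R'\le\tfrac34 .
\]
Since $I(\frac34)<\infty$, the usual iteration \cite[Lemma 6.1]{Gi03} gives $I(\frac58)\le C$. Apply \eqref{step2} once more and let $\epsilon\to0$.
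\end{proof}

\section{Time regularity for the homogeneous equation}\label{s5}

In this section $v$ is a homogeneous solution with $g\le1$ in $Q_1$, and $\eta=\eta_{n+3}$. Let $\alpha$ be rigid and $e=e(\alpha)$, so that $1/e=2/\alpha-\gamma$. Let $z\in Q_{1/2}$ with $g(z)>0$. Proposition \ref{scale} and Lemma \ref{linear} give
\begin{equation}\label{box}
\begin{gathered}
|Dv(z')-Dv(z)|\le\eta g(z)\quad\text{if }|x'-x|\le c\,g(z)^{1/\alpha},\ |t'-t|\le c\,g(z)^{1/e},\\
|D^2v(z)|\le Cg(z)^{1-1/\alpha},\qquad|\partial_t^jv(z)|\le C_j\,g(z)^{-j/e}\quad(j\ge1).
\end{gathered}
\end{equation}
The time exponent associated with $\alpha$ by scaling is
\[
\nu_\alpha:=\frac{1+\alpha}{2-\alpha\gamma}=e+\frac e\alpha .
\]
From $\alpha(1+\gamma)<1$ and $\gamma>-1$ one checks that
\begin{equation}\label{gap}
\nu_\alpha<\min\Big\{1,\frac{1+e}{1+\gamma_-}\Big\}.
\end{equation}
The next proposition improves on $\nu_\alpha$. We shall use the interpolation inequality on an interval of length $T$:
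\begin{equation}\label{interp}
T^i\sup|\psi^{(i)}|\le C_j\big(\osc\psi+T^j\sup|\psi^{(j)}|\big),\qquad1\le i<j .
\end{equation}

\begin{proposition}\label{holder}
Let $\alpha$ be rigid, $\nu\le1$ and $\nu_\alpha<\nu<\frac{1+e}{1+\gamma_-}$. Then
\[
|v(x,t)-v(x,\tau)|\le C|t-\tau|^\nu\quad\text{in }Q_{1/4},
\]
where $C=C(n,p,\gamma,\alpha,\nu)$.
\end{proposition}

\begin{proof}
Choose $0<b<b'<e$ with $\nu(1+\gamma_-)<1+b$. Then $\nu-b>b'/\alpha$. Next choose $k\ge3$ large and $0<\delta<\min\{\frac16,\nu-b\}$ small so that, with $\theta=1/(k-1)$,
\begin{equation}\label{param}
\theta<1-\gamma_-,\qquad\frac{b'}e<1-5\delta,\qquad\nu(1+\gamma_-+\theta)+2\delta<1+b .
\end{equation}
For small $h>0$ put
\[
d=h^\delta,\qquad\sigma=h^{b'},\qquad\ell=h^{\nu-b}.
\]
Thus $\ell=o(\sigma^{1/\alpha})$, $\ell=o(d)$ and $h^{1-4\delta}\le h^\delta\sigma^{1/e}$.

\medskip\noindent\textit{Claim.} There is $h_0>0$ with the following property. Let $h\le h_0$, $M\ge h^{\nu-1}$, $M'=(1+h^\delta)M$ and $\frac14+4d\le R\le\frac12$. If
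\begin{equation}\label{hyp}
|v(x,t)-v(x,\tau)|\le M(|t-\tau|+2h)\quad\text{in }Q_R,
\end{equation}
then $|v(x,t)-v(x,\tau)|\le M'(|t-\tau|+h)$ in $Q_{R-4d}$.

\medskip
The claim implies the proposition. Indeed, let $h_j=2^{-j}h_0$, with $h_0$ so small that $4\sum h_j^\delta\le\frac14$. By \eqref{time}, we can start from $R=\frac12$ and $M_0=C/h_0$. Put $M_j=(1+h_j^\delta)\max\{M_{j-1},h_j^{\nu-1}\}$. Then $M_j\le Ch_j^{\nu-1}$, and $|v(x,t)-v(x,\tau)|\le M_j(|t-\tau|+h_j)$ in $Q_{1/4}$ for every $j$. We now prove the claim.

\medskip\noindent\textit{Step 1: large gradients.}
We show that
\begin{equation}\label{large}
|v_t|\le M'\quad\text{in }Q_{R-d}\cap\{g\ge\sigma/2\}.
\end{equation}
Let $(x,t)$ lie in this set, and put $T_1=h^{1-4\delta}$ and $T_2=h^{1-2\delta}$. On the segment $\{x\}\times[t-T_1,t]\subset Q_R$, \eqref{box} gives $g\ge\sigma/4$ and $T_1^j|\partial_t^jv|\le C_jh^{\delta j}$. Take $j>1/\delta$. By \eqref{hyp} and \eqref{interp}, $|v_{tt}|\le CM/T_1$ on the segment. Comparison with the difference quotient of step $T_2$ yields
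\[
|v_t(x,t)|\le M(1+2h/T_2)+CMT_2/T_1\le M(1+Ch^{2\delta})\le M' .
\]

\medskip\noindent\textit{Step 2: doubling of variables.}
Suppose the claim fails. Replacing $v$ by $-v$ if necessary, we have
\[
v(x_0,t_0)-v(x_0,\tau_0)>M'(t_0-\tau_0+h)
\]
for two points of $Q_{R-4d}$ with $\tau_0<t_0$. By \eqref{hyp}, $t_0-\tau_0<h^{1-\delta}$. Then \eqref{box} and \eqref{large} show that $g(x_0,\tau_0)<\sigma$.

Put $\epsilon=3Mh/d^2$, $\varphi(x)=\frac\ell k|x/\ell|^k$ and $\zeta(y,\tau)=|y-x_0|^2+(\tau-\tau_0)^2$. Consider
\[
\Psi:=v(x,t)-v(y,\tau)-\varphi(x-y)-M'(t-\tau+h)-\epsilon\zeta(y,\tau)
\]
on the compact set defined by
\[
\zeta(y,\tau)\le d^2,\quad g(y,\tau)\le\sigma,\quad|x-y|\le2\ell,\quad\tau\le t\le\tau+d,\quad t\le0 .
\]
All points involved lie in $Q_{R-d}$. The maximum of $\Psi$ is positive. Let it be attained at $(x,t,y,\tau)$. We check that every constraint, except possibly $t\le0$, is strict there.

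We have $g(\cdot,\tau)\le2\sigma$ in $B_{2\ell}(y)$, since otherwise \eqref{box} would give $g(y,\tau)>\sigma$. Hence $v(x,\tau)-v(y,\tau)\le4\sigma\ell\le Mh/2$. From $\Psi>0$ and \eqref{hyp} we obtain
\begin{equation}\label{pos}
v(x,t)-v(x,\tau)>M'(t-\tau),\qquad h^\delta M(t-\tau)+\epsilon\zeta<\tfrac32Mh .
\end{equation}
So $0<t-\tau<2h^{1-\delta}<d$ and $\zeta<d^2/2$. If $g(y,\tau)=\sigma$, then $g\ge\sigma/2$ on $\{x\}\times[\tau,t]$ by \eqref{box}, and \eqref{large} contradicts \eqref{pos}. Finally, comparison with the point $(y,t,y,\tau)$ gives $\varphi(x-y)\le|x-y|$. Thus $|x-y|\le k^\theta\ell<2\ell$.

\medskip\noindent\textit{Step 3: small gradients.}
Let $\xi=D\varphi(x-y)=Dv(x,t)$ and $\mu=|\xi|\le1$. Up to a constant, the function $(x',t')\mapsto\varphi(x'-y)+M't'$ touches $v$ from above at $(x,t)$. By \eqref{param}, $\varphi\in\mathcal F$. Since $M'>0$, it follows that $\xi\ne0$. Thus $v$ is smooth near $(x,t)$. With $X=D^2v(x,t)$ and $Z=(k-1)\mu^{1-\theta}/\ell$, we have $X\le D^2\varphi(x-y)\le ZI$ and
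\begin{equation}\label{first}
M'\le\tr(a(\xi)X)\le C\mu^\gamma\min\{Z,\|X\|\}.
\end{equation}

Suppose that $\mu\ge C_1\epsilon$, where $C_1$ is a large constant. Then $\xi'=Dv(y,\tau)=\xi-2\epsilon(y-x_0)$ is nonzero, and $v_t(y,\tau)=M'-2\epsilon(\tau-\tau_0)$. Put $Y=D^2v(y,\tau)+2\epsilon I$. At the maximum,
\begin{equation}\label{matrix}
\langle X\omega,\omega\rangle-\langle Y\omega',\omega'\rangle\le Z|\omega-\omega'|^2\quad\text{for all }\omega,\omega'\in\R^n .
\end{equation}
In particular $W:=Y-X\ge0$. Subtracting the equations at the two points gives
\begin{align*}
c\mu^\gamma\|W\|\le\tr(a(\xi')W)&\le C\epsilon(1+\mu^\gamma)+\tr\big((a(\xi)-a(\xi'))X\big)\\
&\le C\epsilon\big(1+\mu^\gamma+\mu^{\gamma-1}\|X\|\big).
\end{align*}
By \eqref{first} and $M'\ge1$, we have $1+\mu^\gamma\le2/\mu\le C\mu^{\gamma-1}\|X\|$. Hence $\|W\|\le C(\epsilon/\mu)\|X\|$.

Now let $\omega'$ be a unit eigenvector of $X$ whose eigenvalue $\chi$ satisfies $|\chi|=\|X\|$. Taking $\omega=(1+r)\omega'$ in \eqref{matrix} gives $2r\chi\le\|W\|+(Z+\|X\|)r^2$ for all $r\in\R$. Therefore
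\[
\|X\|^2\le\|W\|(Z+\|X\|)\le C\frac\epsilon\mu\|X\|(Z+\|X\|).
\]
For $C_1$ large we conclude that $\|X\|\le CZ\epsilon/\mu$.

Put $\rho=1-\gamma_--\theta\in(0,1)$. Whether or not $\mu\ge C_1\epsilon$, \eqref{first} now yields
\[
M\le C\mu^\gamma Z\min\{1,\epsilon/\mu\}\le C\ell^{-1}\mu^\rho\min\{1,\epsilon/\mu\}\le C\ell^{-1}\epsilon^\rho .
\]
Insert the values of $\ell$ and $\epsilon$, and use $Mh\ge h^\nu$. We obtain
\[
h^{\nu(\gamma_-+\theta)}\le(Mh)^{1-\rho}\le Ch^{1+b-\nu-2\delta}.
\]
For small $h$ this contradicts \eqref{param}.
\end{proof}

The gain over $\nu_\alpha$ allows us to raise $\alpha$.

\begin{proposition}\label{rigid}
Every $\alpha$ with $0<\alpha<\bar\alpha:=\min\{\alpha_p,\frac1{1+\gamma}\}$ is rigid.
\end{proposition}

\begin{proof}
Let $\alpha^*>0$ be the supremum of the rigid exponents, and suppose that $\alpha^*<\bar\alpha$. By \eqref{gap} at $\alpha^*$ and continuity, there are $\alpha<\alpha^*<\alpha'<\bar\alpha$ and $\nu$ such that
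\[
\nu_\alpha<\nu_{\alpha'}<\nu<\min\Big\{1,\frac{1+e(\alpha)}{1+\gamma_-}\Big\}.
\]
Let $v$ be a homogeneous solution in $\mathbb H$ satisfying \eqref{growth} with exponent $\alpha'$. Rescale by $(R,C'R^{\alpha'})$ and apply Proposition \ref{holder}. For fixed $x,t,\tau$ we get
\[
|v(x,t)-v(x,\tau)|\le CR^{(2-\alpha'\gamma)(\nu_{\alpha'}-\nu)}|t-\tau|^\nu\to0\quad\text{as }R\to\infty .
\]
So $v$ is $p$-harmonic, and it is affine because $\alpha'<\alpha_p$. Thus $\alpha'$ is rigid, a contradiction.
\end{proof}

\begin{corollary}\label{vt}
Let $s\ge\gamma$, and assume \eqref{cond} if $\gamma<0$. Then
\[
|v_t|\le C(n,p,\gamma,s)\,g^{\gamma-s}\quad\text{in }Q_{1/8}\cap\{g>0\}.
\]
\end{corollary}

\begin{proof}
Since $(1+s)/(1+\gamma)\ge1$, we can choose $\alpha<\bar\alpha$ with $(1+s)\alpha>2\gamma_-/(1+\gamma_-)$. If $e>\gamma_-$, Proposition \ref{holder} applies with $\nu=1$ and we are done.

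Otherwise $\gamma<0$, and it applies with every $\nu$ slightly below $\nu^*=\frac{1+e}{1+\gamma_-}$. We have
\[
\frac{1-\nu^*}e=\frac{2\gamma_-}{\alpha(1+\gamma_-)}-(1+\gamma)<s-\gamma .
\]
Fix such a $\nu$ and $\delta>0$ with $(1+\delta)(1-\nu)/e\le s-\gamma$. Use \eqref{box} and \eqref{interp} on a backward time interval of length $T=c\,g^{(1+\delta)/e}$. For large $j$,
\[
|v_t|\le C\big(T^{\nu-1}+T^{j-1}g^{-j/e}\big)\le Cg^{\gamma-s}.\qedhere
\]
\end{proof}

\section{The threshold exponent}\label{s6}

We first relate $\alpha_p$ to local regularity. The blow-down argument is standard; compare \cite{STU26}.

\begin{lemma}\label{liou}
Let $0<\alpha\le1$. If all $p$-harmonic functions of $n$ variables belong to $C^{1,\alpha}_{\loc}$, then $\alpha_p\ge\alpha$. In particular $\alpha_p\ge1-C(n)|p-2|$.
\end{lemma}

\begin{proof}
Suppose that $h$ is entire, $p$-harmonic and not affine, and that $S(R):=\sup_{B_R}|Dh|=o(R^{\alpha'})$ for some $\alpha'<\alpha$. Since small exponents are rigid, $S(R)\to\infty$. Fix $r_0$ with $S(r_0)>0$. Choose $R_j\to\infty$ such that $r^{-\alpha'}S(r)$ attains its minimum over $[r_0,R_j]$ at $R_j$. A subsequence of
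\[
\frac{h(R_jx)-h(0)}{R_jS(R_j)}
\]
converges in $C^1_{\loc}(B_1)$ to a $p$-harmonic function $h_\infty$. It satisfies $Dh_\infty(0)=0$ and $\sup_{B_r}|Dh_\infty|\ge r^{\alpha'}$ for all $r<1$. This contradicts $h_\infty\in C^{1,\alpha}_{\loc}$.

For the last assertion we argue as in \cite{MRS16}. Solutions of the usual regularization of the $p$-Laplace equation satisfy $|\Delta h|\le|p-2||D^2h|$. For $q\ge2$ and $\phi\in C_c^\infty$ we have $\|D^2\phi\|_{L^q}\le C_nq\|\Delta\phi\|_{L^q}$. By localization and absorption, $p$-harmonic functions lie in $W^{2,q}_{\loc}\subset C^{1,1-n/q}_{\loc}$ whenever $q>n$ and $C_nq|p-2|\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Put $\beta=1+s$. We first record a remark that applies to any solution $u$. The map $V=V_s(Du)$ is continuous, and $|DV|$ is comparable to $G_\beta$ where $V\ne0$. The truncations $(|V|-\epsilon)_+V/|V|$ converge uniformly to $V$, and their derivatives are bounded by $CG_\beta$. Hence
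\begin{equation}\label{trunc}
\|D(V_s(Du))\|_{L^q}\le C\|G_\beta\|_{L^q}\qquad(q>1).
\end{equation}

\medskip\noindent\textit{Step 1: the upper bound.}
Let $A<1$ and suppose that \eqref{qstar} holds. For $\alpha>\alpha_p$ there is a nonaffine entire $p$-harmonic $h$ with $|Dh|\le C(1+|x|^\alpha)$. By scaling,
\[
\|D(V_s(Dh))\|_{L^q(B_R)}\le CR^{\frac nq-1+\alpha\beta}\qquad(R\ge1).
\]
The exponent must be nonnegative. Letting $\alpha\downarrow\alpha_p$ gives $q\le n/(1-A)$.

\medskip\noindent\textit{Step 2: interpolation.}
Let $h$ be $p$-harmonic with $g\le1$ in $B_1$, and let $\alpha<\alpha_p$. View $h$ as a stationary solution, with $\gamma$ so close to $-1$ that $\alpha<1/(1+\gamma)$. Proposition \ref{rigid} and \eqref{box} give $G_{1/\alpha}\le C$ in $B_{1/2}$. If $A>1$, the choice $\alpha=1/\beta$ shows that $q_*(s)=\infty$. If $A\le1$ and $0<\beta'<\beta$, we get
\begin{equation}\label{inter2}
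G_\beta=G_{\beta'}^{\,\theta}\,G_{1/\alpha}^{1-\theta}\le CG_{\beta'}^{\,\theta},\qquad\theta=\frac{1-\alpha\beta}{1-\alpha\beta'} .
\end{equation}
Sarsa \cite{S22} proved that $\|G_{\beta'}\|_{L^2(B_{1/2})}\le C\|g^{\beta'}\|_{L^2(B_1)}$ for all $\beta'>\beta_0$. Thus $q_*(s)\ge2/\theta$ when $\beta_0<\beta'<\beta$. Letting $\beta'\downarrow\beta_0$ and $\alpha\uparrow\alpha_p$ completes the proof of (ii).

\medskip\noindent\textit{Step 3: the case $A=1$.}
Apply Section \ref{stop} to $h$, with $\gamma=0$ and with $\beta'=\beta/2$ in place of $\beta$. Lemma \ref{linear} gives $G_{\beta'}\le C(1+\Lambda_{\beta'})$ in $Q_{1/2}$. Let $\phi(\lambda)=|Q_{1/2}\cap\{G_{\beta'}>\lambda\}|$, and note that $|Q_{1/2+2/\lambda}\setminus Q_{1/2}|\le C/\lambda$. For a large $C_3\geq1/c_1$ and all $\lambda\ge16$, \eqref{hompack} yields
\[
\phi(C_3\lambda)\le C\big(\phi(c_1\lambda)-\phi(C_3\lambda)\big)+C/\lambda .
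\]
Hence $\phi(C_3\lambda)\le\frac C{C+1}\phi(c_1\lambda)+1/\lambda$, and $\phi$ decays like a negative power of $\lambda$. So $\int_{B_{1/2}}G_{\beta'}^{\,\epsilon}\le C$ for some $\epsilon=\epsilon(n,p,s)>0$. In \eqref{inter2} we have $\theta\to0$ as $\alpha\uparrow\alpha_p$. Thus $q_*(s)=\infty$, and (i) is proved.

\medskip\noindent\textit{Step 4: the plane.}
Here $\beta_0=0$, so the two bounds in (ii) coincide. Let $a_p$ be the explicit number in (iii). For $p>2$, planar $p$-harmonic functions belong to $C^{1,a_p}_{\loc}$, and there is an entire one that is homogeneous of degree $1+a_p$ \cite{Ar86,IM89}. By Lemma \ref{liou}, $\alpha_p=a_p$.

Let $p<2$ and $p'=p/(p-1)$. Passing to the stream function matches entire $p$-harmonic functions $h$ with entire $p'$-harmonic functions $h^*$, and $|Dh^*|=|Dh|^{p-1}$. So $\alpha_{p'}=(p-1)\alpha_p$. The numbers $a_p$ satisfy the same identity. Finally, $\alpha_2=a_2=1$.
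\end{proof}

\section{Proof of Theorem \ref{main}}\label{s7}

We apply Theorem \ref{transfer} twice, first on time slices and then in space-time.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $q<q_1<q_2<q_*(s)$ and put $\beta=1+s$.

\medskip\noindent\textit{Step 1: homogeneous solutions.}
Let $v$ be a homogeneous solution with $g\le1$ in $Q_1$, and fix $t_0\in(-\frac1{64},0]$. On $B_{1/8}$ put $h=v(\cdot,t_0)$. Let $f_0=-g^{1+s-\gamma}v_t(\cdot,t_0)$ off the critical set, and $f_0=0$ on it. By Corollary \ref{vt}, $|f_0|\le C|Dh|$. So $f_0$ is continuous, and $h$ is a time independent viscosity solution of
\[
h_t-|Dh|^{\beta}\DN h=f_0 .
\]
This is \eqref{eq} with $\beta$ in place of $\gamma$, a case allowed in Section \ref{s4}. Condition \eqref{major} now requires $|f_0|/\mu\le H$ when $|Dh|\le\mu$, so it holds with a constant $H$. By (F3) and \eqref{qstar}, hypothesis (H) holds with exponent $q_2$ for the time independent class.

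Theorem \ref{transfer}, with any large $m$, gives $\|G(\cdot,t_0)\|_{L^{q_1}(B_{1/16})}\le C$. Integrate in $t_0$, then rescale and cover. This proves (H), with exponent $q_1$, for the class of all solutions of the original equation.

\medskip\noindent\textit{Step 2: the spatial estimate.}
By Corollary \ref{compact}(b), $g\le\mu$ in $Q_{3/4}$ for a controlled $\mu\geq1$. Cover $Q_{0.7}$ by a controlled number of backward cylinders $B_{r/2}(x)\times(t-r^2\mu^{-\gamma}/4,t]$ whose doubles lie in $Q_{3/4}$. In each one, rescale by $(r,\mu)$ and apply Theorem \ref{transfer} with $H=|\tilde f|$. This gives $\|G\|_{L^q(Q_{0.7})}\le C$, and \eqref{est} follows from \eqref{trunc}.

\medskip\noindent\textit{Step 3: the time derivative.}
Let $s=\gamma$. Put $\Theta=f+\tr(a(Du)D^2u)$ off the critical set and $\Theta=f$ on it. By Step 2, $\|\Theta\|_{L^q(Q_{0.7})}\le C$.

We first show that for a.e.\ critical point $z=(x,t)$ there are $\tau_j\downarrow0$ with
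\begin{equation}\label{derived}
u(x,t\pm\tau_j)-u(z)=\pm f(z)\tau_j+o(\tau_j).
\end{equation}
Let $z$ satisfy the conclusion of Lemma \ref{null}, with $t<0$, and let $\lambda\in(0,1)$. There are arbitrarily small $\nu$ such that $g\le\nu$ in $K^\nu_{3r}(z)$, where $r=\nu^{1+\gamma}/\lambda$. Rescale the solution $(x',t')\mapsto u(x',t')-f(z)t'$ by $(r,\nu)$. Its source becomes $(f-f(z))/\lambda$, which is bounded by $1$ for small $\nu$. With $\tau=r^2\nu^{-\gamma}$, \eqref{time} gives
\[
|u(x,t\pm\tau)-u(z)\mp f(z)\tau|\le Cr\nu=C\lambda\tau .
\]
Letting $\lambda\to0$ proves \eqref{derived}.

Now apply Lemma \ref{abp} with $B=B_{0.7}$, $B'=B_{2/3}$, $(t_1,t_2)=(-\frac49,0)$ and $L\ge\sup|f|$ large. The points of $E_0$ are critical, and $U\ge u$ with equality on $E_0$. So \eqref{derived}, used with both signs, gives $U_t=f$ a.e.\ in $E_0$. Together with part (b) for $\Phi(\tau)=\tau_+^q$, this yields
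\[
\|(U_t)_+\|_{L^q(E)}\le C\|\Theta\|_{L^q(Q_{0.7})}.
\]
By part (a), the distributional derivative of $U$ in time is at most $(U_t)_+$. As $L\to\infty$, $U\to u$ uniformly. Hence $\partial_tu$ is bounded above by a function of controlled $L^q$ norm. The same is true for $-u$. Thus $\|u_t\|_{L^q(Q_{2/3})}\le C$, which proves \eqref{est2}. By \eqref{derived} we also have $u_t=\Theta$ a.e.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $s=\gamma$, so that $A=(1+\gamma)\alpha_p$.

(i) If $A\ge1$, then \eqref{cond} holds for $\gamma<0$, and $q_*(\gamma)=\infty$. So Theorem \ref{main} applies. If $A<1$, the estimate fails for $q>n/(1-A)$, by Theorem \ref{threshold}(ii) and Remark \ref{sharp}(a).

(ii) Let $\varepsilon=|p-2|+|\gamma|$ be small. By Lemma \ref{liou}, $A\ge1-C(n)\varepsilon$, so \eqref{cond} holds. By (i) we may assume $A<1$. Then $\alpha_p\beta_0\le\beta_0/(1+\gamma)\le\frac34$, and Theorem \ref{threshold}(ii) gives $q_*(\gamma)\ge1/(2C(n)\varepsilon)$. This exceeds $q$ if $c_n$ is small.

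(iii) Let $q=(n+3)/(1-\alpha)$ and $\theta=1-(n+1)/q$. By (ii) and the proof above, \eqref{est2} holds on $Q_{2/3}$. Since $\gamma_+\le1/q$, we have $\theta\le(1-n/q)/(1+\gamma_+)$. Morrey's inequality for $V_\gamma(Du)$ and the gradient bound then show that $t\mapsto[Du(\cdot,t)]_{C^\theta(B_{2/3})}$ has controlled $L^q$ norm.

Let $Q_r(z_0)\subset Q_{2/3}$, and let $\phi$ be a standard radial mollifier supported in $B_r(x_0)$. Put $\bar u(t)=\int u\phi\,dx$ and $b(t)=\int Du\,\phi\,dx$. On $Q_r(z_0)$, H\"older's inequality and an integration by parts give
\begin{gather*}
\frac1{|Q_r|}\int_{Q_r(z_0)}|Du-b(t)|\le Cr^{\theta-2/q}=Cr^\alpha,\\
\osc\bar u+r\osc b\le Cr^{-n}\int_{Q_r(z_0)}|u_t|\le Cr^{2-\frac{n+2}q}\le Cr^{1+\alpha}.
\end{gather*}
By Campanato's criterion, $Du\in C^{\alpha,\alpha/2}(Q_{3/5})$. Consequently $|u(x_0,t)-\bar u(t)|\le Cr^{1+\alpha}$ for $z_0\in Q_{1/2}$ and $r\le\frac1{10}$. Together with the bound for $\osc\bar u$, this gives the exponent $\frac{1+\alpha}2$ in time.
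\end{proof}

\begin{thebibliography}{DPZZ20}

\bibitem[AM07]{AM07} E. Acerbi and G. Mingione, Gradient estimates for a class of parabolic systems, \emph{Duke Math. J.} \textbf{136} (2007), 285--320.

\bibitem[AS22]{AS22} P. Andrade and M. Santos, Improved regularity for the parabolic normalized $p$-Laplace equation, \emph{Calc. Var. Partial Differential Equations} \textbf{61} (2022), Paper No. 196.

\bibitem[Ar86]{Ar86} G. Aronsson, Construction of singular solutions to the $p$-harmonic equation and its limit equation for $p=\infty$, \emph{Manuscripta Math.} \textbf{56} (1986), 135--158.

\bibitem[A20]{A20} A. Attouchi, Local regularity for quasi-linear parabolic equations in non-divergence form, \emph{Nonlinear Anal.} \textbf{199} (2020), 112051.

\bibitem[AP18]{AP18} A. Attouchi and M. Parviainen, H\"older regularity for the gradient of the inhomogeneous parabolic normalized $p$-Laplacian, \emph{Commun. Contemp. Math.} \textbf{20} (2018), 1750035.

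\bibitem[AR20]{AR20} A. Attouchi and E. Ruosteenoja, Gradient regularity for a singular parabolic equation in non-divergence form, \emph{Discrete Contin. Dyn. Syst.} \textbf{40} (2020), 5955--5972.

\bibitem[C89]{C89} L. Caffarelli, Interior a priori estimates for solutions of fully non-linear equations, \emph{Ann. of Math.} \textbf{130} (1989), 189--213.

\bibitem[CP98]{CP98} L. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, \emph{Comm. Pure Appl. Math.} \textbf{51} (1998), 1--21.

\bibitem[CKS00]{CKS00} M. G. Crandall, M. Kocan and A. \'Swi\c ech, $L^p$-theory for fully nonlinear uniformly parabolic equations, \emph{Comm. Partial Differential Equations} \textbf{25} (2000), 1997--2053.

\bibitem[DKM26]{DKM26} C. De Filippis, T. Kuusi and G. Mingione, Nonlinear Calder\'on--Zygmund theorems, arXiv:2612.00590. See also the sequel, Degenerate nonlinear Calder\'on--Zygmund theory, arXiv:2612.24265.

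\bibitem[DPZZ20]{DPZZ20} H. Dong, F. Peng, Y. R.-Y. Zhang and Y. Zhou, Hessian estimates for equations involving $p$-Laplacian via a fundamental inequality, \emph{Adv. Math.} \textbf{370} (2020), 107212.

\bibitem[FPS23]{FPS23} Y. Feng, M. Parviainen and S. Sarsa, A systematic approach on the second order regularity of solutions to the general parabolic $p$-Laplace equation, \emph{Calc. Var. Partial Differential Equations} \textbf{62} (2023), Paper No. 204.

\bibitem[G06]{G06} Y. Giga, \emph{Surface Evolution Equations: A Level Set Approach}, Birkh\"auser, 2006.

\bibitem[Gi03]{Gi03} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem[HL20]{HL20} F. A. H{\o}eg and P. Lindqvist, Regularity of solutions of the parabolic normalized $p$-Laplace equation, \emph{Adv. Nonlinear Anal.} \textbf{9} (2020), 7--15.

\bibitem[IJS19]{IJS19} C. Imbert, T. Jin and L. Silvestre, H\"older gradient estimates for a class of singular or degenerate parabolic equations, \emph{Adv. Nonlinear Anal.} \textbf{8} (2019), 845--867.

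\bibitem[IM89]{IM89} T. Iwaniec and J. J. Manfredi, Regularity of $p$-harmonic functions on the plane, \emph{Rev. Mat. Iberoamericana} \textbf{5} (1989), 1--19.

\bibitem[JMZ35]{JMZ35} B. Jessen, J. Marcinkiewicz and A. Zygmund, Note on the differentiability of multiple integrals, \emph{Fund. Math.} \textbf{25} (1935), 217--234.

\bibitem[JS17]{JS17} T. Jin and L. Silvestre, H\"older gradient estimates for parabolic homogeneous $p$-Laplacian equations, \emph{J. Math. Pures Appl.} \textbf{108} (2017), 63--87.

\bibitem[JLM01]{JLM01} P. Juutinen, P. Lindqvist and J. J. Manfredi, On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation, \emph{SIAM J. Math. Anal.} \textbf{33} (2001), 699--717.

\bibitem[KK26]{KK26} H. Kim and S. Kim, Time derivative estimates for degenerate and singular parabolic equations, arXiv:2612.47013.

\bibitem[LLYZ25]{LLYZ25} S.-C. Lee, Y. Lian, H. Yun and K. Zhang, Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity, arXiv:2503.04384.

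\bibitem[LY26]{LY26} S.-C. Lee and H. Yun, Time derivative estimates for normalized parabolic $p$-Laplace equations, arXiv:2609.15501.

\bibitem[LO26]{LO26} T. Lee and J. Oh, Proof of the $C^{p'}$-regularity conjecture, arXiv:2612.21067.

\bibitem[MRS16]{MRS16} C. Mercuri, G. Riey and B. Sciunzi, A regularity result for the $p$-Laplacian near uniform ellipticity, \emph{SIAM J. Math. Anal.} \textbf{48} (2016), 2059--2075.

\bibitem[OS97]{OS97} M. Ohnuma and K. Sato, Singular degenerate parabolic equations with applications to the $p$-Laplace diffusion equation, \emph{Comm. Partial Differential Equations} \textbf{22} (1997), 381--411.

\bibitem[S22]{S22} S. Sarsa, Note on an elementary inequality and its application to the regularity of $p$-harmonic functions, \emph{Ann. Fenn. Math.} \textbf{47} (2022), 139--153.

\bibitem[STU26]{STU26} A. Sobral, E. V. Teixeira and J. M. Urbano, Qualitative-to-quantitative regularity for degenerate equations, arXiv:2610.13137.

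\bibitem[T85]{T85} K. Tso, On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations, \emph{Comm. Partial Differential Equations} \textbf{10} (1985), 543--553.

\bibitem[WZJ26]{WZJ26} J. Wang, Y. Zhang and F. Jiang, Asymptotically H\"older gradient regularity for degenerate or singular parabolic normalized $p$-Laplace equations, arXiv:2609.34855.

\bibitem[W92]{W92} L. Wang, On the regularity theory of fully nonlinear parabolic equations. I, \emph{Comm. Pure Appl. Math.} \textbf{45} (1992), 27--76.

\end{thebibliography}
\end{document}
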